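\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Er}{\mathcal{E}}

\title{Sharp depletion thresholds in boundary layer models of the Hou-Luo scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Hou-Luo scenario, the flow that pushes vorticity towards a hyperbolic point on the boundary also shears it into a thin filament. He and Kiselev described this competition by a nonlocal ODE with a parameter $K$, and proved global regularity for $1\le K\le 1.3$ and a flat initial front. We show that for every Lipschitz initial front the solution is global if and only if $K\le2$, and we find its leading order asymptotics for all $K>0$. We then treat two-dimensional systems from which the ODE was derived. When the history of the vorticity is retained, there is again a sharp threshold, but it moves to an explicit number $K_*=1.55\ldots$. For $K=1$ and thin layers, we also prove global regularity without the simplification of the kernel that makes the shear linear.
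\end{abstract}

\maketitle

\section{Introduction}

The computations of Luo and Hou \cite{LH} point to a singularity of the axi-symmetric 3D Euler equation at a ring of hyperbolic points on the wall of a cylinder. Near the wall the dynamics is modeled by the 2D Boussinesq system in a half-plane,
\begin{equation}\label{Bous}
\pa_t\omega+u\cdot\nabla\omega=\pa_{x_1}\rho,\qquad \pa_t\rho+u\cdot\nabla\rho=0,\qquad u=\nabla^\perp(-\Delta_D)^{-1}\omega,
\end{equation}
with $\omega$ odd and $\rho$ even in $x_1$. Kiselev and \v Sver\'ak \cite{KS} used this geometry to obtain double exponential gradient growth for the 2D Euler equation. Blow up was then proved for models with simpler Biot-Savart laws \cite{CKY,CHKLSY,HORY,KT,KY}, and self-similar singularities of the one-dimensional Hou-Luo model were constructed in \cite{CHH,HQWW}.

For the Euler equation itself, Elgindi \cite{E} proved blow up with $C^{1,\alpha}$ velocity. Chen and Hou \cite{CH1,CH2} gave a computer-assisted proof of blow up from smooth data in the Hou-Luo scenario; see also the recent preprint \cite{ABC} on smooth data without boundary.

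Our subject is a mechanism that works against blow up. As vorticity approaches the origin, shear reduces the thickness of the region that it occupies, and this weakens the flow that it induces. He and Kiselev \cite{HK} isolated this effect in the equation
\begin{equation}\label{ODE}
\pa_tG(x,t)=\int_0^1\frac{(y-K^{-1}x)e^{-G(y,t)}}{(y^2+e^{-2G(y,t)})^2}\,dy,\qquad G(x,0)=G_0(x),\quad x\in[0,1].
\end{equation}
The curve $x_1=e^{-G(x_2,t)}$ is the front of the vorticity. The Biot-Savart law gives $K=1$, and larger $K$ means weaker shear. Solutions have the form
\[
G(x,t)=G_0(x)-G_0(0)+A(t)-B(t)x,\qquad A(0)=G_0(0),\quad B(0)=0.
\]
Theorem 1.1 of \cite{HK} states that if $G_0=0$ and $1\le K\le1.3$, then the solution is global, with $e^A\approx B^{K/3}$ and $B\approx t^{1/(2-K)}$ for $t\ge1$. We know of no later improvement of this range, and of no blow up result for \eqref{ODE}. Our first theorem covers all values of $K$. Throughout the paper, $[0,T)$ is the maximal interval of existence.

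\begin{thm}\label{T1}
Let $K>0$ and let $G_0$ be Lipschitz. The solution of \eqref{ODE} is global if and only if $K\le2$. As $t\to T$, it behaves as follows.

a) If $K<3$, there are constants $\kappa,c>0$ such that $e^{3A}\sim3K\kappa B^K$ and
\[
B(t)\sim\begin{cases}
((2-K)\kappa t)^{1/(2-K)},&K<2,\\
ce^{\kappa t},&K=2,\\
((K-2)\kappa(T-t))^{-1/(K-2)},&2<K<3.
\end{cases}
\]
For $K=1$ and $G_0=0$ one has $\kappa=3/4$.

b) If $K=3$, then
\[
e^{A}\sim\frac{864}{625}\,\frac{|\log(T-t)|}{T-t},\qquad B\sim\frac{4\sqrt6}{25}\sqrt A\,e^A.
\]

c) If $K>3$, then $e^{-A}\sim c_K(T-t)$ and $B\sim\la_Ke^A$, where $c_K,\la_K>0$ depend only on $K$.
\end{thm}

\begin{rmk}
We write $X\sim Y$ if $X/Y\to1$, $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Unless we say otherwise, constants may depend on $K$ and on the data. The symbol $\Er$ stands for any quantity that is $O(B^{-c})$ for some $c>0$ as $B\to\infty$.
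\end{rmk}

It is natural to ask how much of this picture is produced by the simplifications behind \eqref{ODE}. The derivation in \cite{HK} first reduces \eqref{Bous}, up to a constant factor, to the system
\begin{gather}
\pa_t\omega+u_1\pa_{x_1}\omega=\frac{\rho}{x_1},\qquad \pa_t\rho+u_1\pa_{x_1}\rho=0,\label{PDE}\\
u_1(x,t)=-x_1\iint_\Omega\frac{y_1(y_2-x_2)}{(y_1^2+(y_2-x_2)^2)^2}\,\omega(y,t)\,dy,\label{BSfull}
\end{gather}
in a layer $\Omega$ along the boundary. The forcing $\rho/x_1$ comes from \cite{HORY,KT}. Three further steps lead to \eqref{ODE}. The density is collapsed to a single front, a factor that records the history of the vorticity is discarded on the basis of numerical evidence, and $x_2$ is removed from the denominator.

We first undo the first two steps. Inserting $K$ as in \eqref{ODE}, we get the law
\begin{equation}\label{BSK}
u_1(x,t)=-x_1\iint_\Omega\frac{y_1(y_2-K^{-1}x_2)}{|y|^4}\,\omega(y,t)\,dy.
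\end{equation}
For $\gamma>0$ define
\begin{equation}\label{mu}
I(\gamma)=\int_0^1\frac{u^{\gamma-1}}{2+u}\,du,\qquad \mu(\gamma)=\frac1{I(\gamma)}\int_0^1\frac{u^{\gamma-1}}{(2+u)^2}\,du.
\end{equation}

\begin{thm}\label{T2}
Consider \eqref{PDE}, \eqref{BSK} in $\Omega=(0,\infty)\times[0,1]$, with $K>0$. Let $\omega_0,\rho_0\in C^1_c(\Omega)$ be nonnegative, with $\rho_0(\cdot,0)\not\equiv0$. The solution is global if and only if
\[
K\le K_*:=\frac{4I(2/3)}{1+I(2/3)}=1.55\ldots.
\]
In all cases $\|\omega(t)\|_\infty\to\infty$ as $t\to T$. For $K<2$, let $\alpha=\alpha(K)$ be the unique root in $(0,1)$ of $\alpha=K\mu(1-\alpha/2)$. Then, as $t\to T$,
\[
\|\omega(t)\|_\infty\approx t^{\frac{2-\alpha}{2-3\alpha}}\quad(K<K_*),\qquad
\|\omega(t)\|_\infty\approx(T-t)^{-\frac{2-\alpha}{3\alpha-2}}\quad(K_*<K<2),
\]
and $t^{-1}\log\|\omega(t)\|_\infty$ has a finite positive limit if $K=K_*$.
\end{thm}

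Thus the discarded factor does not destroy regularity at $K=1$, as was expected in \cite{HK}. It does change the exponents, and for $K_*<K\le2$ it turns global existence into blow up.

Our last result undoes all three steps for thin layers. Here the shear is no longer linear in $x_2$.

\begin{thm}\label{T3}
Let $\omega_0=0$, and let $\rho_0=\rho_0(x_1)\in C^1_c(0,\infty)$ be nonnegative and not identically zero. There is $\delta_0>0$ such that for $0<\delta\le\delta_0$ the solution of \eqref{PDE}, \eqref{BSfull} in $\Omega=(0,\infty)\times[0,\delta]$ is global. For large $t$,
\[
\|\omega(t)\|_\infty\approx t^{\frac{2-\alpha}{2-3\alpha}},\qquad \alpha=\alpha(1)=0.42\ldots.
\]
\end{thm}

\begin{rmk}
We have not been able to remove the smallness of $\delta$ in Theorem \ref{T3}. Also, all three models omit a part of the Biot-Savart law that promotes blow up, so our results make no claim about \eqref{Bous} itself.
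\end{rmk}

Sections 2, 3 and 4 contain the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}, respectively.

\section{The ODE Model}

\subsection{Idea of the proof}
As in \cite{HK}, we write \eqref{ODE} as
\begin{equation}\label{AB}
A'=\int_0^1\frac{ye^{-G}}{(y^2+e^{-2G})^2}\,dy,\qquad KB'=\int_0^1\frac{e^{-G}}{(y^2+e^{-2G})^2}\,dy.
\end{equation}
If $y^2$ is neglected in the denominators, then $BA'/B'$ is close to $K/3$. He and Kiselev justify this by propagating pointwise bounds such as $y\le e^{-G}$, and the constants lost in this process restrict $K$.

We observe that for $G_0=0$ the term $y^2$ can only decrease the ratio $BA'/B'$, whatever the values of $A$ and $B>0$. No pointwise bound is needed, and the problem reduces to a scalar equation in the variables
\[
\la=Be^{-A},\qquad \sigma=\log B.
\]
A dot will always denote $d/d\sigma$.

\subsection{A moment inequality}
We need some generality for later use. Let
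\begin{equation}\label{g}
g(\theta)=\int\frac{d\nu(a)}{(a^2+\theta^2)^2},
\end{equation}
where $\nu\ne0$ is a finite nonnegative measure with compact support in $(0,\infty)$. Then $g$ is strictly decreasing on $[0,\infty)$, $g\approx(1+\theta^2)^{-2}$, and $g(0)-g(\theta)\lesssim\theta^2$. Set
\[
M_j(p,\la)=\int_0^\infty z^je^{-pz}g(ze^{-z}/\la)\,dz.
\]

\begin{lem}\label{Lmom}
For all $\la>0$ and $2\le p\le3$,
\begin{equation}\label{key}
pM_1(p,\la)\le M_0(p,\la),\qquad pM_2(p,\la)\le2M_1(p,\la).
\end{equation}
Moreover, for $j=0,1$, uniformly in $p$ and $\la$,
\begin{equation}\label{Mj}
M_j=\frac{g(0)}{p^{j+1}}+O(\la^{-2}),\qquad \min(1,\la)^{j+1}\lesssim M_j\lesssim1,\qquad M_j(2,\la)\le e\,M_j(p,\la).
\end{equation}
\end{lem}

\begin{proof}
For $0<v<1/e$ let $z_1<1<z_2$ be the two roots of $ze^{-z}=v$. Up to a null set, a superlevel set of $g(ze^{-z}/\la)$ is empty, or is $(0,\infty)$, or has the form $(0,z_1)\cup(z_2,\infty)$. Let $j=1$ or $2$. The integral of $(z^je^{-pz})'$ over such a set vanishes in the first two cases. In the third it equals
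\[
z_1^je^{-pz_1}-z_2^je^{-pz_2}=v^j\big(e^{-(p-j)z_1}-e^{-(p-j)z_2}\big)\ge0.
\]
Integrating over the levels, we get $jM_{j-1}-pM_j\ge0$, which is \eqref{key}.

The expansion and the upper bound in \eqref{Mj} follow from $0\le g(0)-g(\theta)\lesssim\theta^2$. For the lower bound, integrate over $z\le\min(1,\la)$ only. Finally, Jensen's inequality and \eqref{key} give
\[
\frac{M_j(p,\la)}{M_j(2,\la)}\ge\exp\Big(-(p-2)\frac{M_{j+1}(2,\la)}{M_j(2,\la)}\Big)\ge e^{-1}.\qedhere
\]
\end{proof}

The lemma lets us freeze the data at the boundary. Suppose that
\begin{equation}\label{gt}
|\tilde g(y,\theta)-g(\theta)|\lesssim y\,g(\theta),\qquad 0\le y\le1,\quad\theta\ge0.
\end{equation}
This remains true for $y>1$ if we extend $\tilde g$ by zero. Substituting $z=By$ and using \eqref{key} to bound the error, we obtain
\begin{equation}\label{freeze}
\int_0^1y^je^{-pBy}\,\tilde g(y,ye^{A-By})\,dy=\frac{M_j(p,\la)}{B^{j+1}}\big(1+O(B^{-1})\big),\qquad j=0,1,
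\end{equation}
uniformly in $A\in\mathbb R$ and $p\in[2,3]$.

For the rest of this section $g(\theta)=(1+\theta^2)^{-2}$ and $p=3$. Let $\phi(\la)=M_1/M_0$, so that $0<\phi\le1/3$.

\begin{lem}\label{Lphi}
The function $\phi$ is strictly increasing, $\phi(0+)=0$, and
\begin{equation}\label{phiexp}
1-3\phi(\la)=\frac{48}{625}\la^{-2}+O(\la^{-4}),\qquad\la\to\infty.
\end{equation}
\end{lem}

\begin{proof}
From $g=1-2\theta^2+O(\theta^4)$ we get
\[
M_0=\frac13-\frac4{125}\la^{-2}+O(\la^{-4}),\qquad M_1=\frac19-\frac{12}{625}\la^{-2}+O(\la^{-4}),
\]
and \eqref{phiexp} follows. Since $g\le\theta^{-3/2}$, we have $M_1\lesssim\la^{3/2}$. Together with \eqref{Mj}, this gives $\phi(0+)=0$.

For monotonicity we use the classical single sign change argument (see \cite{Ka}). Fix $\la_1<\la_2$ and put $c=\phi(\la_1)$. The substitution $v=ze^{-z}$ gives $M_1-cM_0=\int_0^{1/e}\psi(v)g(v/\la)\,dv$, where
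\[
\psi(v)=\sum_{i=1,2}\frac{(z_i-c)e^{-2z_i}}{|1-z_i|}
=\frac{e^{-2z_1}}{1-z_1}\Big[z_1-c+z_1^2(1-z_1)\frac{z_2-c}{z_2^2(z_2-1)}\Big].
\]
As $v$ grows, $z_1$ increases and $z_2$ decreases. The bracket tends to $-c$ as $v\to0$, increases strictly while $z_1\le1/3$, and is positive for $z_1\ge1/3$. So $\psi$ changes sign once, from negative to positive, at some point $v_0$. The ratio $r(v)=g(v/\la_2)/g(v/\la_1)$ is strictly increasing, and $\int\psi(v)g(v/\la_1)\,dv=0$. Hence
\[
\int\psi(v)g(v/\la_2)\,dv=\int\psi(v)\big(r(v)-r(v_0)\big)g(v/\la_1)\,dv>0,
\]
that is, $\phi(\la_2)>c$.
\end{proof}

\subsection{The threshold and the asymptotics}

\begin{proof}[Proof of Theorem \ref{T1}]
The system \eqref{AB} is smooth in $(A,B)$, and $0<A'\le KB'$. If $B$ were bounded, then $A$ would be bounded too. This would give $T=\infty$ and $B'\gtrsim1$, a contradiction. Thus $B\to\infty$ as $t\to T$.

Let $h(y)=e^{G_0(0)-G_0(y)}$. The function $\tilde g=h(h^2+\theta^2)^{-2}$ satisfies \eqref{gt}, and the second integrand in \eqref{AB} equals $e^{3A-3By}\tilde g(y,ye^{A-By})$. By \eqref{freeze},
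\begin{equation}\label{AB2}
A'=\frac{e^{3A}}{B^2}M_1(1+\Er),\qquad KB'=\frac{e^{3A}}{B}M_0(1+\Er).
\end{equation}
Consequently
\begin{equation}\label{scalar}
\dot A=K\phi(\la)+\Er,\qquad \dot\la/\la=1-K\phi(\la)+\Er,\qquad -(e^{-A})'=\la^{-2}M_1(1+\Er).
\end{equation}

\emph{Case $K<3$.} Since $\phi\le1/3$, we have $\la\gtrsim B^{1-K/3}$. Then $\dot A=K/3+\Er$ by \eqref{phiexp}. Hence $e^{3A}=3K\kappa B^K(1+\Er)$ for some $\kappa>0$, and \eqref{AB2} becomes
\[
\frac{dt}{dB}=\kappa^{-1}B^{1-K}(1+\Er).
\]
Integration shows that $T=\infty$ exactly when $K\le2$, and gives the three rates in a).

To find $\kappa$ for $K=1$, consider
\[
N(t)=\int_0^1\int_{e^{-G(y,t)}}^\infty\frac{da\,dy}{(a^2+y^2)^2}
=\frac{e^{3A}}B\int_0^Be^{-3z}\int_{h(z/B)}^\infty\frac{da\,dz}{(a^2+z^2e^{-2z}\la^{-2})^2}.
\]
By \eqref{AB}, $N'=(K-1)A'B'=0$. By dominated convergence, $N\sim e^{3A}/(9B)\to\kappa/3$. If $G_0=0$, polar coordinates give $N(0)=\frac12\int_0^{\pi/4}\cos2\vartheta\,d\vartheta=\frac14$. Thus $\kappa=3/4$.

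\emph{Case $K=3$.} By \eqref{scalar}, $\log\la$ is the sum of an increasing function and a convergent one. Its limit cannot be finite, because $1-3\phi>0$ everywhere by Lemma \ref{Lphi}. So $\la\to\infty$, and then \eqref{scalar} gives $\log\la=o(\sigma)$. In particular $A\sim\sigma$ and $\la^2\Er\to0$. By \eqref{phiexp}, $d\la^2/d\sigma\to96/625$. Therefore
\[
\la^2\sim\frac{96}{625}A,\qquad -(e^{-A})'\sim\frac1{9\la^2}\sim\frac{625}{864A}.
\]
It follows that $T<\infty$ and $T-t\sim\frac{864}{625}Ae^{-A}$, which proves b).

\emph{Case $K>3$.} By Lemma \ref{Lphi}, $1-K\phi$ is strictly decreasing and has a zero $\la_K$. Outside any neighborhood of $\la_K$ it is bounded away from zero, and so it eventually dominates the error in \eqref{scalar}. Hence $\la\to\la_K$ and $-(e^{-A})'\to c_K:=\la_K^{-2}M_1(3,\la_K)$. Since $e^{-A}=\la/B\to0$, this proves c).
\end{proof}

\section{The Model with Memory}

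\subsection{The setting}
Under the law \eqref{BSK} we have $u_1=-x_1(A'-B'x_2)$, where $A(0)=B(0)=0$ and
\[
A'=\iint_\Omega\frac{y_1y_2}{|y|^4}\omega\,dy,\qquad KB'=\iint_\Omega\frac{y_1}{|y|^4}\omega\,dy.
\]
Put $G(y,t)=A(t)-B(t)y$. Integrating along trajectories as in \cite{HK}, we find
\begin{equation}\label{lag}
\rho(ae^{-G},y,t)=\rho_0(a,y),\qquad \omega(ae^{-G},y,t)=\omega_0(a,y)+\frac{\rho_0(a,y)}aV(y,t),
\end{equation}
where $V(y,t)=\int_0^te^{G(y,s)}ds$. Therefore, with $\theta=ye^{G(y,t)}$,
\begin{equation}\label{mom}
\iint_\Omega\frac{y_1y_2^j}{|y|^4}\omega\,dy=\int_0^1y^je^{2G}\big[g_\omega(y,\theta)+\tilde g(y,\theta)V(y,t)\big]dy,
\end{equation}
where
\[
g_\omega(y,\theta)=\int\frac{a\,\omega_0(a,y)}{(a^2+\theta^2)^2}\,da,\qquad \tilde g(y,\theta)=\int\frac{\rho_0(a,y)}{(a^2+\theta^2)^2}\,da.
\]
The function $g=\tilde g(0,\cdot)$ has the form \eqref{g}, condition \eqref{gt} holds, and $0\le g_\omega\lesssim g$.

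The problem is now a locally Lipschitz ODE for $(A,B,V)\in\mathbb R^2\times C^1[0,1]$. It has a unique maximal solution, which continues as long as $A$ and $B$ are bounded. For $t>0$ we have $0<A'\le KB'$. Define
\[
W(t)=\int_0^te^{A(s)}ds.
\]
By \eqref{lag}, $W\lesssim\|\omega\|_\infty\lesssim1+W$.

\begin{lem}\label{Linf}
Both $B$ and $W$ tend to infinity as $t\to T$.
\end{lem}

\begin{proof}
If $B$ is bounded, then so is $A$. Then $T=\infty$ and $B'\gtrsim t$, which is impossible. If $W$ is bounded, then $T<\infty$ because $W\ge t$, and \eqref{mom} gives
\[
A'\lesssim\int_0^1\min(ye^{2A},y^{-1})\,dy=\tfrac12+A,\qquad B'\lesssim e^{2A}.
\]
So $B$ is bounded, which we have excluded.
\end{proof}

For $s\le t$ write $p_s=2+B(s)/B(t)\in[2,3]$. Then $e^{2G}V=e^{2A}\int_0^te^{-p_sBy}dW(s)$. We apply \eqref{freeze} for each $s$, and bound the contribution of $g_\omega$ by the last inequality in \eqref{Mj}. With $\varepsilon=B^{-1}+W^{-1}$, the result is
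\begin{equation}\label{ABmem}
\begin{aligned}
A'&=\frac{e^{2A}}{B^2}\big(1+O(\varepsilon)\big)\int_0^tM_1(p_s,\la(t))\,dW(s),\\
KB'&=\frac{e^{2A}}{B}\big(1+O(\varepsilon)\big)\int_0^tM_0(p_s,\la(t))\,dW(s).
\end{aligned}
\end{equation}
Since $\dot W=e^AB/B'$, Lemma \ref{Lmom} shows that for large $\sigma$,
\begin{equation}\label{apriori}
\dot A\le\frac K2+o(1),\qquad W\dot W\gtrsim B^2e^{-A},\qquad\text{and}\quad W\dot W\approx B^2e^{-A}\ \text{ if }\la\ge1.
\end{equation}
For large $\la$, the integrals in \eqref{ABmem} are close to $g(0)Y$ and $g(0)Z$, where
\begin{equation}\label{YZ}
Y=\int_0^t\frac{dW(s)}{p_s^2},\qquad Z=\int_0^t\frac{dW(s)}{p_s}.
\end{equation}
We set $m=Y/Z\in[\frac13,\frac12]$. This ratio replaces the constant $1/3$ of the ODE model. It depends on the whole past of the solution, and the main task is to prove that it converges.

\subsection{Convergence of the memory term}
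We will use Chebyshev's integral inequality: two nondecreasing functions have nonnegative covariance with respect to any probability measure on the line. Let $f(r)=(2+e^{-r})^{-1}$, which increases from $1/3$ to $1/2$ on $[0,\infty)$. Then \eqref{mu} reads
\[
I(\gamma)=\int_0^\infty fe^{-\gamma r}dr,\qquad \mu(\gamma)=\frac1{I(\gamma)}\int_0^\infty f^2e^{-\gamma r}dr.
\]

\begin{lem}\label{Lmu}
We have $\frac13\le\mu\le\frac12$ and $-\frac16\le\mu'\le0$. For $0<K<2$ the equation $\alpha=K\mu(1-\alpha/2)$ has a unique root in $(0,1)$, and $\alpha-\frac23$ has the sign of $K-K_*$.
\end{lem}

\begin{proof}
The bounds on $\mu$ are clear, and $\mu'\le0$ by Chebyshev's inequality. Since $f'=f-2f^2$, integration by parts gives
\begin{equation}\label{muI}
\mu(\gamma)=\frac{1-\gamma}2+\frac1{6I(\gamma)}.
\end{equation}
Chebyshev's inequality for the measure $\gamma e^{-\gamma r}dr$ yields $-I'\ge I/\gamma$. Also $\gamma I\le1/2$, so $-I'\ge2I^2$ and $\mu'\ge-\frac12+\frac13$.

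The function $\alpha-K\mu(1-\alpha/2)$ is therefore strictly increasing. It is negative at $0$ and positive at $1$. By \eqref{muI}, its value at $2/3$ is $\frac23(1-K/K_*)$.
\end{proof}

We state the next lemma in a form that can be used again in Section 4.

\begin{lem}\label{Lred}
Let $0<K<2$. Suppose that $A,B\in C^1[0,T)$, $B(0)=0$, $B'>0$ for $t>0$, and $B\to\infty$ as $t\to T$. Define $W,Y,Z$ as above, and assume that for some $c_0>0$,
\begin{equation}\label{red}
A'=c_0\frac{e^{2A}}{B^2}Y(1+\Er),\qquad KB'=c_0\frac{e^{2A}}BZ(1+\Er).
\end{equation}
Then there are $c,\kappa>0$ such that, with $\alpha=\alpha(K)$,
\[
e^A\sim cB^\alpha,\qquad B'\sim\kappa B^{3\alpha/2},\qquad W\approx B^{1-\alpha/2}\qquad(t\to T).
\]
\end{lem}

\begin{proof}
We regard all quantities as functions of $\sigma$. Set
\[
w=\frac{Ke^{2\sigma-A}}{c_0Z},\qquad q=\frac w{3Z}.
\]
By \eqref{red}, $\dot A=Km+\Er$ and $\dot W=w(1+\Er)$. Differentiating the definition of $Z$ gives $\dot Z=\dot W/3+Z-2Y$, that is, $\dot Z/Z=q(1+\Er)+1-2m$. Hence
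\[
\dot q/q=(4-K)m-2q(1+\Er)+\Er.
\]
Since $\frac23\le(4-K)m\le2$, this logistic equation shows that $q\approx1$ for large $\sigma$. Thus $w\approx Z\approx Y\approx W$, and
\begin{equation}\label{qw}
\dot q=-2q\Big(q-\big(2-\tfrac K2\big)m\Big)+\Er,\qquad \frac{\dot w}w=1+(2-K)m-q+\Er.
\end{equation}
The expected limits of $m$, $q$ and $\dot w/w$ are
\[
m_*=\frac\alpha K,\qquad q_*=\Big(2-\frac K2\Big)m_*,\qquad \gamma_*=1+(2-K)m_*-q_*=1-\frac\alpha2.
\]
Note that $m_*=\mu(\gamma_*)$. Let $D(S)=\sup_{\sigma\ge S}|m-m_*|$, so that $D\le1/6$. We claim that for large $S$,
\begin{equation}\label{contr}
D(1.2S)\le\tfrac23D(S)+Ce^{-cS}.
\end{equation}

View the first equation in \eqref{qw} as a linear equation for $q-q_*$ with damping coefficient $2q\gtrsim1$. For $\sigma\ge1.1S$, Duhamel's formula gives
\begin{equation}\label{qconv}
|q-q_*|\le\big(2-\tfrac K2\big)D(S)+Ce^{-cS}.
\end{equation}
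In the same range the second equation then gives
\[
\Big|\frac{\dot w}w-\gamma_*\Big|\le d:=\big(4-\tfrac{3K}2\big)D(S)+Ce^{-cS}.
\]
As $\gamma_*\ge1-K/4$ and $D\le1/6$, we have $\gamma_*-d\ge1/4$ for large $S$.

Let $\tilde w$ be the continuous function on $\mathbb R$ that equals $w$ on $[1.1S,\infty)$ and has logarithmic derivative $\gamma_*$ elsewhere. Take $\sigma\ge1.2S$. The quantities $Z(\sigma)$ and $Y(\sigma)$ are the integrals of $f(\sigma-\tau)$ and $f^2(\sigma-\tau)$ against $dW(\tau)$ over $\tau\le\sigma$. Each of the measures $dW$ and $\tilde w\,d\tau$ gives $(-\infty,1.1S]$ a mass of at most $Cw(1.1S)\le Ce^{-S/40}w(\sigma)$. To the right of $1.1S$ their densities have ratio $1+O(e^{-cS})$. Therefore
\[
m(\sigma)=\frac{\int_0^\infty f(r)^2\,\tilde w(\sigma-r)\,dr}{\int_0^\infty f(r)\,\tilde w(\sigma-r)\,dr}+O(e^{-cS}).
\]
The function $\tilde w(\sigma-r)e^{\gamma r}$ is nondecreasing in $r$ for $\gamma=\gamma_*+d$, and nonincreasing for $\gamma=\gamma_*-d$. By Chebyshev's inequality for the measures $fe^{-\gamma r}dr/I(\gamma)$, the quotient lies between $\mu(\gamma_*+d)$ and $\mu(\gamma_*-d)$. By Lemma \ref{Lmu} it is within $d/6$ of $m_*$. This proves \eqref{contr}.

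Iterating \eqref{contr} gives $D(1.2^nS)\lesssim(2/3)^n$. Since $1.2\cdot\frac23<1$, the function $D$ is integrable at infinity. Hence $A-\alpha\sigma$ has a finite limit. Also $q\to q_*$ by \eqref{qconv}. The identity $3c_0qZ^2=KB^2e^{-A}$ now shows that $ZB^{\alpha/2-1}$ has a finite positive limit. The remaining claims follow from \eqref{red} and $W\approx Z$.
\end{proof}

\subsection{Global regularity and finite time blow up}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{Linf}, $\|\omega\|_\infty\approx W\to\infty$ as $t\to T$.

Let $K<2$. The first bound in \eqref{apriori} gives $\la\gtrsim B^c$ for some $c>0$, and then the second gives $W^2\gtrsim B$. By \eqref{Mj}, the equations \eqref{ABmem} take the form \eqref{red} with $c_0=g(0)$. Lemma \ref{Lred} yields $B'\sim\kappa B^{3\alpha/2}$. So $T=\infty$ if and only if $\alpha\le2/3$, which by Lemma \ref{Lmu} means $K\le K_*$. Integrating this relation and using $W\approx B^{1-\alpha/2}$, we obtain the stated rates.

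Now let $K\ge2$. We must show that $T<\infty$. Below, $\sigma\ge\sigma_0$ with $\sigma_0$ large. By \eqref{apriori}, the function $Q=B^2e^{-A}W^{-2}$ satisfies $\dot Q/Q\le2-cQ$, so it is bounded.

Suppose that $\la(\sigma)\ge e$. Since $\dot\la/\la\le1$, we have $\la\ge1$ on $[\sigma-1,\sigma]$. On this interval $\dot W/W\approx Q\lesssim1$, and so $W(\sigma-1)\gtrsim W(\sigma)$. Thus a fixed fraction of the measure $dW$ lies where $p_s\le2+e^{-1}$. It follows that
\[
m-\frac13=\frac1Z\int_0^t\frac{3-p_s}{3p_s^2}\,dW(s)\gtrsim1.
\]
On the other hand, $\dot A=Km+O(\la^{-2})+o(1)$ by \eqref{ABmem}. As $K\ge2$, there are $\Lambda$ and $\beta\in(2/3,1)$ such that $\dot A\ge\beta$ whenever $\la\ge\Lambda$. When $\la\le\Lambda$, we have $A\ge\sigma-\log\Lambda$. Integrating from the last moment at which $\la\le\Lambda$, or from $\sigma_0$ if there is none, we conclude that $A\ge\beta\sigma-C$.

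Now \eqref{ABmem} and \eqref{Mj} give
\[
A'\gtrsim W\min(1,\la^{-2})\gtrsim We^{(2-2/\beta)A}.
\]
Since $W'=e^A$, this says that $(e^{(2/\beta-1)A})'\gtrsim(W^2)'$. Hence $W'\gtrsim W^{2\beta/(2-\beta)}$ for $t$ close to $T$. The exponent exceeds $1$, so $T<\infty$.
\end{proof}

\section{Thin Layers with Nonlinear Shear}

\subsection{The setting}
Under the law \eqref{BSfull}, the ratio $u_1/x_1$ still does not depend on $x_1$. So \eqref{lag} holds with a profile $G$ that is no longer linear. Let $g$ be given by \eqref{g} with $d\nu=\rho_0\,da$. We put $x_2=\delta x$, multiply time by $\delta\sqrt{g(0)}$, and normalize $g$ so that $g(0)=1$. Then $G(x,0)=0$ and
\begin{equation}\label{NL}
\pa_tG(x,t)=\int_0^1(y-x)\,\chi\,F(y,t)\,dy,\qquad F=e^{2G}V,\qquad \chi=g\big(\delta|y-x|e^{G(y,t)}\big).
\end{equation}
This is a locally Lipschitz ODE for $(G,V)\in C^1[0,1]^2$. Its solution continues as long as $G$ is bounded above.

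We compare $G$ with a linear profile. Define $A(0)=B(0)=0$ and
\[
A'=\int_0^1yF\,dy,\qquad B'=\int_0^1F\,dy,\qquad H=A-G,\qquad R=H-Bx,
\]
and define $W,p_s,Y,Z$ from $A,B$ as in Section 3. Then
\begin{equation}\label{HR}
\pa_tH=\int_0^1\big[y(1-\chi)+x\chi\big]F\,dy,\qquad \pa_tR=\int_0^1(y-x)(1-\chi)F\,dy,
\end{equation}
and
\begin{equation}\label{F}
F(y,t)=e^{2A}\int_0^te^{-2H(y,t)-H(y,s)}\,dW(s).
\end{equation}
As $0<\chi\le1$, we have $0\le H\le A+B$. In particular $G\le A$, so $1-\chi\le C_0\delta^2e^{2A}(y-x)^2$. Splitting the second integral in \eqref{HR} at $y=x$, we get
\begin{equation}\label{R}
-C_0\delta^2e^{2A}Bx^3\le R(x,t)\le P(t):=C_0\delta^2\int_0^te^{2A}\int_0^1y^3F\,dy\,ds.
\end{equation}

Since $A\le B$, the argument of Lemma \ref{Linf} shows that $B\to\infty$ as $t\to T$. Let $B(t_0)=1$, and write $W[b]$ for the value of $W$ at the time when $B=b$. Until the end of Section 4.2, implicit constants depend only on $\rho_0$. On $[0,t_0]$ we have $A\le1$ and $H\le2$. Hence $B'\approx W$, $d(W^2)/dB\approx1$ and $P\lesssim\delta^2$ there.

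\subsection{Control of the profile}

\begin{lem}\label{Lboot}
There is $\eta\in(0,1/4]$ such that for all sufficiently small $\delta$ and all $t\in[t_0,T)$,
\begin{equation}\label{boot}
P<1,\qquad BB'<e^{2A}W,\qquad BA'<\big(\tfrac12-\eta\big)B'.
\end{equation}
\end{lem}

\begin{proof}
Suppose that \eqref{boot} holds on an interval $[t_0,t_1)$, possibly empty, with $t_1<T$. By continuity it suffices to prove \eqref{boot} at $t_1$. The first two inequalities hold on $[t_0,t_1]$ with non-strict signs; at $t_0$ this follows from $P\lesssim\delta^2$ and $H\ge0$. The third will be used only in integrated form. Let $t\in[t_0,t_1]$ and $\delta\le1/e$. We will choose $\eta$ first and then $\delta$.

\emph{Step 1: a lower bound for $F$.} The function $e^AB^{\eta-1/2}$ is nonincreasing, so
\begin{equation}\label{eA}
e^A\le eB^{1/2-\eta}.
\end{equation}
By \eqref{R}, $H(y,s)\le B(s)y+1$ for $s\le t$. Thus $F\gtrsim e^{2A}We^{-3By}$, and together with \eqref{boot} this gives
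\begin{equation}\label{Bp}
BB'\approx e^{2A}W,\qquad d(W^2)/dB\approx Be^{-A}.
\end{equation}
We integrate the second relation, using that $e^{-A}$ decreases and $B^{1/2}e^{-A}$ increases. The result is
\begin{equation}\label{W}
W^2\approx B^2e^{-A},\qquad W-W[B/2]\gtrsim W,\qquad W[B/\ell]\gtrsim W/\ell\quad(1\le\ell\le B).
\end{equation}
In \eqref{F}, keep only the times with $B(s)\le B/\max(1,By)$. By \eqref{Bp} and \eqref{W},
\begin{equation}\label{Flow}
F(y,t)\gtrsim BB'\,\frac{e^{-2By}}{1+By}.
\end{equation}

\emph{Step 2: an upper bound for $F$.} The lower bound in \eqref{R} is not useful for $\delta xe^A\gg1$. At such heights we use the repulsion produced by the part of the filament where $e^{-G}$ is comparable to $\delta x$.

Fix $x\in[0,1]$ and set $\Theta=\max(1,\delta xe^A)$, so that $\Theta\le B^{1/2}$. The interval
\[
J=\{y:\ \log\Theta\le By\le1+\log\Theta\}
\]
lies in $[0,1]$. For $y\in J$, \eqref{eA} gives $ye^A\lesssim1$ and $e^{2A}By^3\lesssim1$. By \eqref{R}, $e^{G(y,t)}\lesssim e^A/\Theta$. Hence $\delta|y-x|e^{G(y,t)}\lesssim1$, and $\chi\gtrsim1$ on $J$. From \eqref{HR} and \eqref{Flow},
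\[
\pa_tH(x,t)\ge x\int_J\chi F\,dy\gtrsim\frac{xB'}{\Theta^2(2+\log\Theta)}\gtrsim\eta\,xB'\,\Theta^{-2-\eta}.
\]
The final bound also holds for $t\le t_0$, where $\Theta=1$ and $\chi\ge g(1)$. Since $\Theta$ is nondecreasing in time and $(2+\eta)(\frac12-\eta)\le1-\eta$, integration and \eqref{eA} give
\[
H(x,t)\gtrsim\eta\,Bx\,\Theta^{-2-\eta}\gtrsim\eta\min(Bx,\ \delta^{-2}B^\eta).
\]
If $\delta$ is small in terms of $\eta$, it follows that
\begin{equation}\label{Fup}
\frac{F(y,t)}{e^{2A}W}\le e^{-2H(y,t)}\le e^{-c\eta By}+\delta B^{-4}.
\end{equation}

\emph{Step 3: closing the estimates.} By \eqref{Fup} and \eqref{Bp},
\begin{equation}\label{high}
\int_0^1y^jF\,dy\le C_\eta B^{-j}B',\qquad 0\le j\le3.
\end{equation}
Since $e^{2A}\lesssim B$, this gives $P\le C_\eta\delta^2<1$.

Let $F_0=e^{2A}\int_0^te^{-p_sBy}dW(s)$. We denote by $o(1)$ quantities that tend to zero with $\delta$, uniformly in $t$ and $t_1$, for fixed $\eta$. If $By\le\delta^{-1/2}$, then \eqref{R} gives $|R(y,s)|\le C_\eta\delta^{1/2}$ for all $s\le t$, and so $F=F_0(1+o(1))$. For the other values of $y$ we use \eqref{Fup} and $F_0\le e^{2A}We^{-2By}$. Altogether,
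\[
\int_0^1y^j|F-F_0|\,dy=o(1)\,e^{2A}WB^{-j-1},\qquad j=0,1.
\]
In particular $BB'\le(\frac12+o(1))e^{2A}W$, which gives the second inequality in \eqref{boot}.

Finally, $\int_0^1Bye^{-pBy}dy\le p^{-1}\int_0^1e^{-pBy}dy$. Hence
\[
\int_0^1\big(\tfrac12-By\big)F_0\,dy\ge e^{2A}\int_0^t\Big(\frac12-\frac1{p_s}\Big)\int_0^1e^{-p_sBy}dy\,dW(s)\ge c_1\frac{e^{2A}W}B.
\]
In the last step we kept the times with $B(s)\ge B/2$ and used \eqref{W}. The constant $c_1>0$ does not depend on $\eta$ or $\delta$. Choose $\eta=\min(1/4,c_1/2)$. For small $\delta$ we obtain
\[
\tfrac12B'-BA'\ge(c_1-o(1))\frac{e^{2A}W}B>\eta B'.\qedhere
\]
\end{proof}

\subsection{Global regularity}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\delta$ as in Lemma \ref{Lboot}. All estimates in its proof now hold on $[t_0,T)$, and we use them to verify \eqref{red}.

We have $|(\theta(1-g(\theta)))'|\lesssim\theta^2$. So \eqref{HR}, \eqref{eA} and \eqref{high} give, for $t\ge t_0$,
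\[
|\pa_t\pa_xR|\lesssim B^{1-2\eta}(x^2+B^{-2})B',\qquad 0\le\pa_tR(0,t)\lesssim B^{-2}B'.
\]
Thus $|\pa_xR|\lesssim1+B^2x^2$, and $R(0,t)=R_\infty+O(B^{-1})$ for some constant $R_\infty$. With $B=B(t)$, it follows that
\[
R(y,s)=R_\infty+O(B^{-1/4})\qquad\text{if }\ y\le B^{-3/4}\ \text{ and }\ B^{1/2}\le B(s)\le B.
\]
By \eqref{eA} and \eqref{W}, $W[B^{1/2}]\lesssim B^{1/2}\lesssim B^{-1/4}W$. Let $j=0$ or $1$, and insert \eqref{F} into $\int_0^1y^jF\,dy$. By \eqref{Fup}, the pairs $(y,s)$ outside the range above contribute $O(B^{-1/4})e^{2A}WB^{-j-1}$. The same is true for $\int_0^\infty y^jF_0\,dy$. Therefore
\[
\int_0^1y^jF\,dy=e^{-3R_\infty}\frac{e^{2A}}{B^{j+1}}(1+\Er)\int_0^t\frac{dW(s)}{p_s^{j+1}}.
\]
This is \eqref{red} with $K=1$ and $c_0=e^{-3R_\infty}$.

Lemma \ref{Lred} gives $B'\sim\kappa B^{3\alpha/2}$ with $\alpha=\alpha(1)\le1/2$. Hence $T=\infty$ and $W\approx t^{(2-\alpha)/(2-3\alpha)}$ for large $t$. Since $G\le A$ and $G(0,t)\ge A-1$, formula \eqref{lag} shows that $\|\omega\|_\infty\approx W$.
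\end{proof}

\end{document}
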